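\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand*{\leq}{\leqslant} \renewcommand*{\geq}{\geqslant}
\newcommand*{\vare}{\varepsilon} \newcommand*{\varp}{\varphi}
\newcommand*{\mA}{\mathbb A} \newcommand*{\mC}{\mathbb C}
\newcommand*{\mN}{\mathbb N} \newcommand*{\mR}{\mathbb R}
\newcommand*{\mT}{\mathbb T} \newcommand*{\mZ}{\mathbb Z}
\newcommand*{\cB}{\mathcal B} \newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D} \newcommand*{\cG}{\mathcal G}
\newcommand*{\cK}{\mathcal K} \newcommand*{\cL}{\mathcal L}
\newcommand*{\cM}{\mathcal M} \newcommand*{\cN}{\mathcal N}
\newcommand*{\cO}{\mathcal O} \newcommand*{\cR}{\mathcal R}
\newcommand*{\fa}{\mathfrak a} \newcommand*{\fg}{\mathfrak g}
\newcommand*{\fG}{\mathfrak G} \newcommand*{\fK}{\mathfrak K}
\newcommand*{\sT}{\mathsf T}
\newcommand*{\bx}{\overline{x}} \newcommand*{\by}{\overline{y}}
\newcommand*{\bz}{\overline{z}}
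\newcommand*{\tM}{\widetilde{M}} \newcommand*{\tbeta}{\widetilde{\beta}}
\newcommand*{\hM}{\widehat{\mathcal M}}
\newcommand*{\gl}{\mathfrak{gl}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\meas}{meas} \DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist} \DeclareMathOperator{\diag}{diag}
\newtheorem{lem}{Lemma} \newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\allowdisplaybreaks

\begin{document}

\title[Optimal nondegeneracy conditions in the reversible context~2]%
{Optimal nondegeneracy conditions \\ for quasi-periodic perturbations \\ in the reversible KAM context~2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For quasi-periodically forced analytic systems in the reversible context~2 of KAM theory, we construct Whitney smooth families of analytic invariant tori under a R\"ussmann-type condition and a first Melnikov-type condition alone. The normal matrix may have multiple eigenvalues and Jordan blocks, and the forcing frequencies need not be Diophantine. If there are at least two forcing frequencies, the two conditions are also necessary, and one further condition is necessary and sufficient for the persistence of reducible tori.
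\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The theory created by Kolmogorov, Arnold, and Moser describes what happens to the invariant tori of a dynamical system under a small perturbation. A typical theorem says that most of the tori survive, provided that their frequencies and normal exponents depend on the available parameters in a sufficiently nondegenerate way. The meaning of ``sufficiently'' depends on the structure carried by the phase space, and one distinguishes the Hamiltonian, volume preserving, dissipative, and reversible \emph{contexts} of the theory \cite{BHS96}. For Lagrangian tori of analytic Hamiltonian systems, the exact answer is known: R\"ussmann's condition is sufficient \cite{R01} and necessary \cite{S95}. Our aim is to give an answer of the same kind for a class of lower dimensional tori in reversible systems.

A flow is \emph{reversible} if some involution $G$ of the phase space conjugates it to the inverse flow. A torus invariant under the flow and under $G$ belongs to \emph{context~2} if its codimension is greater than $2\dim\Fix G$, and to \emph{context~1} otherwise \cite{BHS96}. The basic example in context~2 is the torus $\{y=0,\,z=0\}$ of the system
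\begin{equation}
\dot x=F(\mu), \quad \dot y=\sigma, \quad \dot z=M(\mu)z, \quad \dot X=\Omega
\label{model}
\end{equation}
with $\sigma=0$, the involution being
\begin{equation}
\fG:(x,y,z,X)\mapsto(-x,-y,Rz,-X).
\label{invol}
\end{equation}
Here $x\in\mT^n=(\mR/2\pi\mZ)^n$, $y\in\mR^m$ with $m\geq1$, and $z\in\mR^{2p}$, while $X\in\mT^N$ is the phase of a quasi-periodic forcing. The matrix $R$ is an involution whose two eigenspaces have dimension $p$, and $MR=-RM$. The parameter $\sigma\in\mR^m$ compensates a drift in $y$, which reversibility does not exclude. The parameter $\mu\in\mR^s$ serves to avoid resonances.

\begin{dfn}\label{reducible}
An invariant torus is \emph{reducible} if the normal variational equation along it acquires constant coefficients after an invertible linear substitution that depends continuously on the point of the torus.
\end{dfn}

The KAM theory of context~2 is due to M.~B.~Sevryuk. His first results \cite{S11,S12a,S12b} used Moser's modifying terms. In \cite{S16} he obtained Whitney smooth families of tori when the frequencies are independent parameters and $M$ is unfolded versally. By Herman's method, he then derived theorems with weak nondegeneracy, on quasi-periodic perturbations \cite{S17a} and on the partial preservation of frequencies and Floquet exponents \cite{S17b}. The tori are reducible in all these works.

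The result closest to ours is \cite[Theorem~1]{S17a}. It assumes that $\Omega$ is Diophantine, that the spectrum of $M$ is simple, and that $F$ and the vector $\beta$ of positive imaginary parts of the eigenvalues of $M$ form an ``affinely $(Q,2)$-nondegenerate'' pair. The last hypothesis implies that the image of $F$ lies in no affine hyperplane, and that no function $\ip{\kappa}{F}+\ip{l}{\beta}$ with integer vectors $\kappa$, $l$ and $1\leq\sum|l_i|\leq2$ is constant. So it contains a \emph{second Melnikov condition}. Two identical oscillators are excluded, and so are two oscillators with frequencies $\mu$ and $\mu+1$.

For elliptic tori of Hamiltonian systems, the second Melnikov condition was removed by J.~Bourgain \cite{B97} and, by another method, by J.~Xu and J.~You \cite{XY01}. Linear stability of such tori is treated in \cite{HSSY20}, for a diagonal normal matrix and an invertible frequency map. In the reversible context~1, the non-resonance conditions were relaxed by J.~Xu \cite{X04}. We know of no such result in context~2, and of no necessary and sufficient condition covering arbitrary families $M(\mu)$.

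In the present paper we prove (Theorem~\ref{thmain}) that the tori persist for most $\mu$ as soon as the image of $F$ lies in no affine hyperplane and none of the matrices $M(\mu)-i\ip{\kappa}{F(\mu)}I$, $\kappa\in\mZ^n$, has a $\mu$-independent eigenvalue on the imaginary axis. Nothing else is assumed about the spectrum or the Jordan structure of $M$, and one parameter $\mu$ is enough. Under one more condition, still weaker than the hypotheses of \cite{S17a}, the tori are reducible. For $N\geq2$, both criteria are exact (Theorem~\ref{thsharp}). In addition, $\Omega$ may be mildly Liouvillean, and the higher order terms of the unperturbed system may depend on the angles.

Since the tori can be non-reducible, they cannot be obtained from the theorem of \cite{S16}. We use a Newton iteration in a frame adapted to the torus, as in \cite{HCFLM16}, and invert the linearized operator by multiscale analysis. The scheme of that analysis (resolvent identities, counting singular sites, a matrix version of Cartan's lemma) is due to Bourgain, Goldstein, and Schlag \cite{B05,BGS02}; see \cite{L22} for non-self-adjoint matrices. That a single norm bound in a large box suffices for off-diagonal decay is an idea used in \cite{BB13}. The additional ingredient here is Lemma~\ref{lmmu}. It is a large deviation estimate in $\mu$ that is uniform over all the spectral shifts $\ip{\kappa}{\omega(\mu)}+c$, and it needs no differentiability of eigenvalues, no self-adjointness, and no invertibility of the frequency map.

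Section~\ref{prelim} contains the nondegeneracy conditions and two lemmas on the measure of sublevel sets. The results are stated in Section~\ref{mainres}. Section~\ref{resolvent} presents the linear theorem behind them. The proofs occupy Sections~\ref{proofmain}--\ref{proofsharp}.

\section{Preliminaries}\label{prelim}

We write $|{\cdot}|$ for the maximum norm of vectors and the induced norm of matrices. Distances, cubes, and polydiscs refer to this norm. For a multi-index $q$, however, $|q|$ is the sum of its components. The Euclidean norm and its operator norm are denoted by $\|{\cdot}\|$, and $\|T^{-1}\|=\infty$ if $T$ is singular. The letter $C$ stands for various positive constants.

Let $n,m,p\geq0$ and $N,s\geq1$ be integers, and put $d=n+N$ and $\tau=10^{-7}/d$. Throughout the paper, $\Omega\in\mR^N$ satisfies
\begin{equation}
|\ip{j}{\Omega}|\geq\gamma_\ast\exp(-|j|^\tau), \qquad j\in\mZ^N\setminus\{0\},
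\label{arith}
\end{equation}
for some $\gamma_\ast>0$. All Diophantine vectors have this property. Let $\mA$ be the closure of the group $\{\ip{j}{\Omega}: j\in\mZ^N\}$. Thus $\mA=\mR$ for $N\geq2$ and $\mA=\Omega\mZ$ for $N=1$.

For a $2p\times2p$ matrix $M$ with eigenvalues $\lambda_1,\ldots,\lambda_{2p}$, listed with multiplicities, set
\[
P_1(\lambda;M)=\prod_{a}(\lambda-\lambda_a), \qquad
P_2(\lambda;M)=\prod_{a\neq b}(\lambda-\lambda_a+\lambda_b).
\]
Both are polynomials in $\lambda$ and the entries of $M$, monic in $\lambda$. Let $\fK\subset\mR^s$ be open and connected, and let $F:\fK\to\mR^n$ and $M:\fK\to\gl(2p,\mR)$ be analytic.

\begin{dfn}\label{nondeg}
Consider the following conditions, where $l=1,2$.

(R) No function $\ip{e}{F}$ with $e\in\mR^n\setminus\{0\}$ is constant.

(M$_l$) No function $\mu\mapsto P_l\bigl(i\ip{\kappa}{F(\mu)}+ic;M(\mu)\bigr)$ with $\kappa\in\mZ^n$, $c\in\mA$ vanishes identically.

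The pair $F$, $M$ is \emph{$1$-nondegenerate} if (R) and (M$_1$) hold, and \emph{$2$-nondegenerate} if (M$_2$) holds as well.
\end{dfn}

\begin{lem}\label{lmDioph}
Assume \textup{(R)} and \textup{(M$_l$)}, and let $\Gamma'\subset\fK$ be a closed cube. There are $Q\in\mN$ and $C$ with the following property. If $\omega$ and $\tM$ are real and sufficiently close to $F$ and $M$ in $C^{Q+1}(\Gamma')$, then for all $\kappa\in\mZ^n$, $c\in\mA$, $\vare>0$,
\begin{gather}
\max_{1\leq|q|\leq Q}|D^q\ip{\kappa}{\omega}|\geq|\kappa|/C \quad\text{on }\Gamma', \label{type}\\
\meas\{\mu\in\Gamma': |\ip{\kappa}{\omega}+c|\leq\vare\}\leq C(\vare/|\kappa|)^{1/Q} \quad (\kappa\neq0), \label{sub0}\\
\meas\bigl\{\mu\in\Gamma': \bigl|P_l(i\ip{\kappa}{\omega}+ic;\tM)\bigr|\leq\vare\bigr\}\leq C\vare^{1/Q}. \label{sub1}
\end{gather}
\end{lem}

\begin{proof}
We use the standard sublevel estimate (see \cite[\S~17]{R01}). If $\|\varp\|_{C^{Q+1}(\Gamma')}\leq C'$ and $\max_{|q|\leq Q}|D^q\varp|\geq1/C'$ on $\Gamma'$, then $\meas\{|\varp|\leq\vare\}\leq C\vare^{1/Q}$ with $C=C(C',Q,\Gamma')$. For complex $\varp$, apply it on small cubes to the real or the imaginary part.

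Let $D$ be the degree of $P_l$ in $\lambda$, and put $u=(1+|\kappa|+|c|)^{-1}$. The function $\varp=u^DP_l(i\ip{\kappa}{\omega}+ic;\tM)$ is a polynomial in $\omega$, $\tM$, and the triple $(u\kappa,uc,u)$. The closure of the set of these triples is compact. As $\mA$ is closed, the added points have the form $(e,e_0,0)$ with $|e|+|e_0|=1$, and for them $\varp=(i\ip{e}{\omega}+ie_0)^D$. So, for $\omega=F$ and $\tM=M$, no point of the closure gives $\varp\equiv0$. By analyticity and compactness, the hypotheses of the sublevel estimate hold with common $Q$ and $C'$. They survive, with $2C'$ in place of $C'$, a small change of $\omega$ and $\tM$. Since $u\leq1$, we get \eqref{sub1}.

The same compactness argument for $\ip{e}{F}$, $|e|=1$, gives \eqref{type}. For \eqref{sub0}, we may assume that $\vare\leq|\kappa|$ and that the set is not empty. Then $c/|\kappa|$ is bounded, and we take $\varp=(\ip{\kappa}{\omega}+c)/|\kappa|$.
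\end{proof}

The next lemma is a version of the matrix Cartan estimate of \cite{B05,BGS02}. Its constant does not depend on the size of the matrix.

\begin{lem}\label{lmCartan}
Let $\sT(\mu)$ be a square matrix holomorphic near the polydisc $|\mu-\mu_0|\leq12\rho$, where $\mu_0\in\mR^s$. Let $S,A\geq1$ and $e^{-A}\leq\vare\leq1$. Suppose that

\textup{a)} $\|\sT(\mu_0)u\|\geq\vare\|u\|$ on a subspace of codimension at most $S$;

\textup{b)} $\|\sT(\mu)-\sT(\mu_0)\|\leq\vare/2$ in the polydisc;

\textup{c)} $\|\sT(\mu_1)^{-1}\|\leq e^A$ at some real point with $|\mu_1-\mu_0|\leq\rho$.

Then, for every $B>0$ and some $C=C(s)$,
\[
\meas\{\mu\in\mR^s: |\mu-\mu_0|\leq\rho,\ \|\sT(\mu)^{-1}\|>e^B\}\leq C\rho^s e^{-B/(CSA)}.
\]
\end{lem}

\begin{proof}
At most $S$ singular values of $\sT(\mu_0)$ are less than $\vare$. Increasing each of them by $\vare$, we find a constant matrix $\Xi$ of rank at most $S$ with $\|\Xi\|\leq\vare$ and $\|(\sT+\Xi)^{-1}\|\leq2/\vare$ in the polydisc. Put
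\[
Y=(\sT+\Xi)^{-1}\sT=I-(\sT+\Xi)^{-1}\Xi, \qquad \varp=\det Y.
\]
We have $\|Y\|\leq3$, and $Y^\ast Y-I$ has rank at most $2S$, so at most $2S$ singular values of $Y$ differ from $1$. Also $Y^{-1}=I+\sT^{-1}\Xi$. Hence
\[
|\varp|\leq9^S, \qquad |\varp(\mu_1)|\geq(1+e^A)^{-2S}, \qquad \|\sT^{-1}\|\leq2e^A9^S/|\varp|.
\]
Recall Cartan's estimate \cite[Ch.~I, Theorem~11]{L80}. Let $\psi$ be holomorphic in $|w|\leq2e\rho'$, with $\psi(0)=1$ and $|\psi|\leq e^{A'}$, and let $0<\alpha\leq1$. Then $\log|\psi|\geq-\bigl(2+\log(3e/(2\alpha))\bigr)A'$ in $|w|\leq\rho'$, outside discs whose radii add up to at most $4\alpha\rho'$. Apply this to $\varp/\varp(\mu_1)$ on the complexification of each real line through $\mu_1$, with $\rho'=2\rho$, $A'=CSA$, and $\alpha=Ce^{-B/(CSA)}$ (if $\alpha>1$ there is nothing to prove). Integration in polar coordinates gives the claim.
\end{proof}

\section{The Main Result}\label{mainres}

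Let us first explain the roles of the three conditions. A perturbation can shift $F$ and the eigenvalues of $M$ by small constants. If some combination of these quantities does not move with $\mu$, a perturbation can therefore put it in resonance with the forcing for all $\mu$ at once. Conditions (R) and (M$_1$) prevent this for the small divisors that arise in the construction of the torus. Condition (M$_2$) prevents it for those that arise only in the reduction of the variational equation. Without (M$_2$), we leave the $z$-block of that equation dependent on the angles.

Consider the analytic family
\begin{equation}
\begin{aligned}
\dot x&=F(\mu)+\xi+f, &\qquad \dot y&=\sigma+\eta+g, \\
\dot z&=M(\mu)z+\zeta+h, & \dot X&=\Omega,
\end{aligned}
\label{eqpert}
\end{equation}
where $\mu\in\fK$ and $y$, $z$, $\sigma$ are near zero. All six functions $\xi$, $\eta$, $\zeta$, $f$, $g$, $h$ may depend on $(x,y,z,\sigma,\mu,X)$. The first three are fixed and satisfy
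\[
\xi=O(y,z,\sigma), \qquad \eta=O_2(y,z,\sigma), \qquad \zeta=O_2(y,z,\sigma),
\]
where $O_2$ denotes terms of order at least two in the variables listed. The last three form the perturbation. With and without the perturbation, the systems are assumed to be reversible with respect to \eqref{invol}. We write $\theta=(\bx,X)\in\mT^d$.

\begin{thm}\label{thmain}
Let the pair $F$, $M$ be $1$-nondegenerate. Then for every closed cube $\Gamma\subset\fK$, every complex neighborhood $\cC$ of the set
\begin{equation}
\{x\in\mT^n,\ y=0,\ z=0,\ \sigma=0,\ \mu\in\Gamma,\ X\in\mT^N\},
\label{set}
\end{equation}
and all $\cL\in\mN$, $\vare_1>0$, $\vare_2\in(0,1)$, there exist $\delta>0$ and $\gamma>0$ with the following property.

If $f$, $g$, $h$ are holomorphic and less than $\delta$ in norm in $\cC$, then there are a compact set $\cG\subset\Gamma$, functions $\Theta:\Gamma\to\mR^m$, $\omega':\Gamma\to\mR^n$, $M':\mT^d\times\Gamma\to\gl(2p,\mR)$, and a change of variables
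\begin{equation}
x=\bx+a(\theta,\mu), \qquad \binom{y}{z}=b(\theta,\mu)+W(\theta,\mu)\binom{\by}{\bz}
\label{change}
\end{equation}
such that:

\textup{i)} The functions $\Theta$, $\omega'-F$, $M'-M$, $a$, $b$, $W-I$ are analytic in $\theta$ and $C^\infty$ in $\mu$, and their $C^{\cL}$-norms on $\mT^d\times\Gamma$ are less than $\vare_1$.

\textup{ii)} The change \eqref{change} commutes with $\fG$, and $M'(-\theta,\mu)R=-RM'(\theta,\mu)$.

\textup{iii)} $\meas\cG>(1-\vare_2)\meas\Gamma$.

\textup{iv)} For $\mu\in\cG$ and $\sigma=\Theta(\mu)$, the change \eqref{change} turns \eqref{eqpert} into
\begin{equation}
\dot{\bx}=\omega'+O(\by,\bz), \quad \dot{\by}=O_2(\by,\bz), \quad \dot{\bz}=M'\bz+O_2(\by,\bz), \quad \dot X=\Omega,
\label{goal}
\end{equation}
and $|\ip{k}{(\omega',\Omega)}|\geq\gamma\exp(-|k|^\tau)$ for all $k\in\mZ^d\setminus\{0\}$.

\textup{v)} If the pair $F$, $M$ is $2$-nondegenerate, then $M'$ can be chosen independent of $\theta$.
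\end{thm}

The sets $\{\by=0,\,\bz=0\}$, $\mu\in\cG$, thus form a Whitney smooth family of analytic invariant $(n+N)$-tori, which are reducible in case~v). The next theorem shows that the hypotheses on $F$ and $M$ cannot be weakened. In it, a \emph{torus} is an invariant set $x=\bx+a(\theta)$, $(y,z)=b(\theta)$ with continuous $a$, $b$ of any size, on which $\dot\theta$ is constant.

\begin{thm}\label{thsharp}
Let $N\geq2$, and let $\xi$, $\eta$, $\zeta$ vanish. Suppose that the pair $F$, $M$ is not $2$-nondegenerate. Then there are a cube $\Gamma\subset\fK$, a complex neighborhood $\cC$ of \eqref{set}, and reversible perturbations, holomorphic and arbitrarily small in $\cC$, with the following property.

\textup{i)} If the pair is not $1$-nondegenerate, then for almost every $\mu\in\Gamma$ and all $\sigma$, the system \eqref{eqpert} has no torus.

\textup{ii)} If the pair is $1$-nondegenerate, then for all $\mu\in\Gamma$ and all $\sigma$, the system \eqref{eqpert} has no reducible torus.
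\end{thm}

Theorem~\ref{thmain} contains \cite[Theorem~1]{S17a}. Indeed, under the hypotheses recalled in Section~\ref{intro}, (R) holds and the eigenvalues of $M$ are simple and analytic. A failure of (M$_1$) or (M$_2$) would make some function $\ip{\kappa}{F}+\ip{l}{\beta}$ with $1\leq\sum|l_i|\leq2$ constant. So we are in case~v). The function $a$ is odd and hence has zero mean, and the spectrum of $M'$ is of the same type as that of $M$. The Diophantine property of the perturbed frequencies asserted in \cite{S17a} follows from i) and \cite[Lemma~1]{S17a}, after a set of small measure is removed from $\cG$.

For an example outside the scope of \cite{S17a}, take $n=0$, $\mu>0$, and
\[
\dot y=\sigma, \qquad \ddot u+\mu^2u+Su=0, \qquad u\in\mR^p, \quad z=(u,\dot u),
\]
where $S$ is any constant real matrix, for instance zero or nilpotent. Condition (M$_1$) always holds here, so Theorem~\ref{thmain} applies.

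The optimality we claim concerns the conditions on $F$ and $M$ for $N\geq2$. Theorem~\ref{thsharp} does not exclude that special nonlinear terms preserve some tori, and no attempt has been made to optimize the exponent in \eqref{arith}.

\section{The Resolvent Theorem}\label{resolvent}

In this section and in Section~\ref{proofres} we assume $p\geq1$; for $p=0$ they are not needed. Fix a $1$-nondegenerate pair, a closed cube $\Gamma'\subset\fK$ containing $\Gamma$ in its interior, and numbers $r\in(0,1)$ and $\gamma\in(0,\gamma_\ast/3]$. For a function on $\mT^d$, put
\[
\|\varp\|_\varrho=\sum_k|\widehat\varp(k)|e^{\varrho|k|}, \qquad
\|\varp\|_\ast=\sum_k|\widehat\varp(k)|\exp\Bigl(r|k|+\frac{|k|}{2\log(|k|+2)}\Bigr).
\]
The norms $\|{\cdot}\|_\varrho$ are submultiplicative. Treating $|k|\leq\sqrt L$ and $|k|>\sqrt L$ separately, we see that
\begin{equation}
\|\varp\|_r\leq\|\varp\|_\ast\leq e^{\sqrt L}\|\varp\|_{r+1/\log L}, \qquad L\geq2.
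\label{norms}
\end{equation}

With an integer scale $L$ we associate the number
\[
H=H(L)=L^{1/2400},
\]
the box $\cB_L=\{k\in\mZ^d:|k|\leq L\}$, and the set
\[
\cD_L=\bigl\{\varpi\in\mR^d: |\ip{k}{\varpi}|\geq\gamma(2-1/L)\exp(-|k|^\tau) \text{ for } 0<|k|\leq2L\bigr\}.
\]
These sets decrease as $L$ grows. Let $\partial_\varpi$ be the derivative along $\varpi$ on $\mT^d$. For a $2p\times2p$ matrix function $\cM(\theta)$ and $t\in\mR$, let $T_L=T_L(\varpi,\cM,t)$ be the truncation of the operator $\partial_\varpi+it-\cM$ to the Fourier modes in $\cB_L$. Its blocks are
\[
T_L(k,k')=i(\ip{k}{\varpi}+t)\delta_{kk'}I-\hM(k-k'), \qquad k,k'\in\cB_L.
\]
We say that $T_L^{-1}$ \emph{has decay rate $\varrho$} if it exists and all the entries of its $(k,k')$ block are at most $\exp(H^{24}-\varrho|k-k'|)$ in modulus, for all $k$, $k'$.

Let $C_0=2+|\Omega|+\max_{\Gamma'}(|F|+|M|)$. Given $\delta^\ast\in(0,1)$, a real pair $(\varpi,\cM)$ is \emph{admissible} if $|\varpi|\leq C_0$ and $\|\cM-M(\mu)\|_\ast\leq\delta^\ast$ for some $\mu\in\Gamma'$.

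\begin{thm}\label{thres}
There exist $L^\ast$ and $\delta^\ast$ such that the following holds for all $L\geq L^\ast$.

\textup{i)} Let $(\varpi,\cM)$ be admissible, $\varpi\in\cD_L$, and $\|\cM\|_\varrho\leq C_0$ for $\varrho=r+1/\log L$. If $\|T_L^{-1}\|\leq4\exp(H^{22})$, then $T_L^{-1}$ has decay rate $\varrho-(\log L)^{-3}$.

\textup{ii)} Let $\omega(\mu)$ and $\cM(\theta,\mu)$ be real and smooth in $\mu\in\Gamma'$, with
\begin{equation}
|D_\mu^q(\omega-F)|+\|D_\mu^q(\cM-M)\|_\ast\leq\delta^\ast\exp\bigl(|q|^{26/25}\bigr) \quad\text{for all } q,
\label{class}
\end{equation}
and put $\varpi=(\omega,\Omega)$. Then
\[
\meas\bigl\{\mu\in\Gamma: \varpi\in\cD_L,\ \|T_L(\varpi,\cM,0)^{-1}\|>2\exp(H^{22})\bigr\}\leq\exp(-H^8).
\]
\end{thm}

Part~i) will be applied to the successive approximations, and part~ii) to a smooth extension of their limit.

\section{A Proof of Theorem~\ref{thmain}}\label{proofmain}

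We call the situation of item~v) the \emph{Floquet case}. In that case, all the matrices $\cM$ below are constant in $\theta$.

\subsection*{The invariance equations}
Let $V$ be the right-hand side of the equations for $(x,y,z)$ in \eqref{eqpert}. Choose $\Gamma'$ close to $\Gamma$ and $r$ small, depending on $\cC$ and the unperturbed system. Expand $V$ in a Taylor series in $(a,b,\sigma)$. We see that for $\varrho\leq2r$, the substitution $(x,y,z)=(\bx+a,b)$ into $V$ and its first derivatives defines holomorphic maps for the norm $\|{\cdot}\|_\varrho$. They are bounded uniformly on the set $\|a\|_\varrho,\|b\|_\varrho,|\sigma|,\dist(\mu,\Gamma')<r$.

The unknown is $U=(a,b,\omega,\sigma,W,\cM)$. By a norm of $U$ we mean the sum of the norms of its components and of their first derivatives in $\theta$. Set $\varpi=(\omega,\Omega)$, $K=(\bx+a,b)$, $\Lambda=\mathbf 0_m\oplus\cM$, and
\[
Y=\begin{pmatrix}I+\partial_{\bx}a&0\\ \partial_{\bx}b&I\end{pmatrix}, \qquad
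\binom{A_1}{A_2}=Y^{-1}\partial_{(y,z)}V,
\]
where $A_1$ has $n$ rows. Here and below, $V$ and its derivatives are evaluated at $(K(\theta),\sigma,\mu,X)$. Define
\[
E_1=\partial_\varpi K-V, \qquad E_2=\partial_\varpi W+W\Lambda-A_2W.
\]
Suppose that $E_1=0$ and $E_2=0$. Substitute \eqref{change} into \eqref{eqpert} and multiply by $Y^{-1}$. With $v=(\by,\bz)$, we get $\dot{\bx}=\omega+O(v)$ and $W\dot v+(\partial_\varpi W)v=A_2Wv+O_2(v)$, that is, $\dot v=\Lambda v+O_2(v)$. This is \eqref{goal}. For $U_0=(0,0,F,0,I,M)$, both errors are at most $C\delta$ in the norm $\|{\cdot}\|_{2r}$.

Let $\cR_\perp=(-I_m)\oplus R$ and $\cR=(-I_n)\oplus\cR_\perp$. We call $U$ \emph{symmetric} if
\[
K(-\theta)=\cR K(\theta), \quad W(-\theta)=\cR_\perp W(\theta)\cR_\perp, \quad \cM(-\theta)=-R\cM(\theta)R.
\]
This is property~ii) of the theorem. For symmetric $U$ we have $Y(-\theta)=\cR Y(\theta)\cR$, and reversibility gives
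\begin{equation}
E_1(-\theta)=-\cR E_1(\theta), \qquad E_2(-\theta)=-\cR_\perp E_2(\theta)\cR_\perp.
\label{parity}
\end{equation}

\subsection*{The Newton step}
\begin{lem}\label{lmstep}
There is $\delta_0>0$ such that the following holds for large $L$. Put
\[
\varrho=r+\frac1{\log L}, \quad \varrho_+=r+\frac1{\log 2L}, \quad \varsigma=(\log L)^{-3}, \quad \epsilon=\exp(-L^{2/3}).
\]
Let $\mu\in\mC^s$ with $\dist(\mu,\Gamma)<r$. Let $U$ be symmetric, with $\|U-U_0\|_\varrho\leq\delta_0$ and $\|E_1\|_\varrho+\|E_2\|_\varrho\leq\epsilon$. Suppose that

\textup{a)} $|T_L(\varpi,\cM,0)^{-1}(k,k')|\leq\exp\bigl(2H^{24}-(\varrho-\varsigma)|k-k'|\bigr)$ for all $k,k'\in\cB_L$;

\textup{b)} for $0<|k|\leq L$, the number $|\ip{k}{\varpi}|$, and in the Floquet case also $|P_2(i\ip{k}{\varpi};\cM)|$, is at least $\exp(-2H^{24})$.

Then there is a symmetric $U_+$ with $\|U_+-U\|_{\varrho_+}\leq\epsilon^{3/4}$ whose errors satisfy $\|E_1^+\|_{\varrho_+}+\|E_2^+\|_{\varrho_+}\leq\epsilon^{7/4}$. It depends holomorphically on $(U,\mu)$ and is real for real data.
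\end{lem}

\begin{proof}
The sign $\lesssim$ will hide factors $\exp(CH^{24})=\exp(CL^{1/100})$. Let $\Pi$ be the projection onto the modes in $\cB_L$, and let $\{\cdot\}$ be the mean over $\mT^d$. If the width of the norm is decreased by $\varsigma$, then a derivative has norm $\lesssim1$, and $I-\Pi$ has norm at most $e^{-\varsigma L}\leq\epsilon$. Note that $\varrho-3\varsigma>\varrho_+$. The functions $v$, $w$, $Z$ below have modes in $\cB_L$, and $\partial_\varpi$ is inverted on functions of zero mean.

We first correct the torus. Put $e=(I\oplus W)^{-1}Y^{-1}E_1$ and $\Psi=(I\oplus W)^{-1}Y^{-1}\partial_\sigma V$, and split them into $x$-, $y$-, and $z$-components. For small $\delta_0$ and $\delta$, the matrix $\{\Psi_y\}$ is close to $I$. Set $\Delta\sigma=\{\Psi_y\}^{-1}\{e_y\}$, and find successively $v=(v_y,v_z)$, the constant $\Delta\omega$, and $w$ from
\begin{align*}
\partial_\varpi v_y&=\Pi(\Psi_y\Delta\sigma-e_y), \\
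\Pi(\partial_\varpi-\cM)v_z&=\Pi(\Psi_z\Delta\sigma-e_z), \\
\partial_\varpi w+\Delta\omega&=\Pi(A_1Wv+\Psi_x\Delta\sigma-e_x).
\end{align*}
By a) and b), the solutions are $\lesssim\epsilon$ at width $\varrho-\varsigma$. Add $\Delta K=Y\binom{w}{Wv}$, $\Delta\omega$, $\Delta\sigma$ to $K$, $\omega$, $\sigma$. The first $n$ columns of $\partial_\varpi Y-(\partial_{(x,y,z)}V)Y$ form $\partial_{\bx}E_1$, and the remaining ones form $-Y\binom{A_1}{A_2}$. Therefore
\begin{align*}
E_1^+={}&Y(I\oplus W)\left[e-\Psi\Delta\sigma+\binom{\partial_\varpi w+\Delta\omega-A_1Wv}{\partial_\varpi v-\Lambda v}\right] \\
&+(\partial_{\bx}E_1)w+Y\binom{0}{E_2v}+(\partial_{\bx}\Delta K)\Delta\omega+O_2(\Delta K,\Delta\sigma).
\end{align*}
The bracket is $\lesssim\epsilon$ and is annihilated by $\Pi$. Hence $\|E_1^+\|_{\varrho-2\varsigma}\lesssim\epsilon^2$.

Next we correct the frame. Write $We'$ for the second error computed with the new $K$, $\omega$, $\sigma$ and the old $W$, $\cM$. Then $\|e'\|_{\varrho-2\varsigma}\lesssim\epsilon$. Replace $W$ by $W(I+Z)$ and $\cM$ by $\cM+\Delta\cM$. With $\Delta\Lambda=\mathbf 0_m\oplus\Delta\cM$, we obtain
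\[
W^{-1}E_2^+=\bigl[e'+\partial_\varpi Z+Z\Lambda-\Lambda Z+\Delta\Lambda\bigr]+e'Z+Z\Delta\Lambda+(\partial_{\bx}Z)\Delta\omega.
\]
We require that $\Pi$ annihilate the bracket, and solve block by block.

In the $yy$-block, $e'_{yy}$ is odd by \eqref{parity}. So it has zero mean, and $\partial_\varpi Z_{yy}=-\Pi e'_{yy}$ is solvable. The $zy$-block is solved by $T_L^{-1}$. After transposition, the $yz$-block involves the truncation of $\partial_\varpi+\cM^{\mathrm T}$. Its $(k,k')$ block is $-T_L(-k',-k)^{\mathrm T}$, so a) applies to it as well, up to a constant factor.

In the $zz$-block, we take $Z_{zz}=0$ and $\Delta\cM=-\Pi e'_{zz}$ in the general case. In the Floquet case, we take $\Delta\cM=-\{e'_{zz}\}$ and $\{Z_{zz}\}=0$. Then the $k$th coefficient of $Z_{zz}$ solves a linear system with determinant $(i\ip{k}{\varpi})^{2p}P_2(i\ip{k}{\varpi};\cM)$, and we use b) and Cramer's rule.

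Thus $Z$ and $\Delta\cM$ are $\lesssim\epsilon$ at width $\varrho-2\varsigma$, and $\|E_2^+\|_{\varrho-3\varsigma}\lesssim\epsilon^2$. This proves the estimates. Each of the linear problems has a unique normalized solution and respects the symmetries and complex conjugation. So both corrections preserve symmetry and reality, and they are holomorphic in the data.
\end{proof}

\subsection*{The iteration}
The constants are chosen in this order: $\gamma$ (see \eqref{total} below), then $L^\ast$ and $\delta^\ast$ from Theorem~\ref{thres}, then a large $L_0\geq L^\ast$, and finally $\delta$. Put
\begin{gather*}
L_\nu=2^\nu L_0, \qquad H_\nu=H(L_\nu), \qquad r_\nu=r+1/\log L_\nu, \\
\epsilon_\nu=\exp(-L_\nu^{2/3}), \qquad \rho_\nu=\exp(-H_\nu^{48})=\exp(-L_\nu^{1/50}).
\end{gather*}
Note that $\epsilon_\nu^{7/4}\leq\epsilon_{\nu+1}$. We construct compact sets $\Gamma=\cG_0\supset\cG_1\supset\cdots$ and symmetric approximations $U_\nu$. The function $U_\nu$ will be holomorphic in the complex $\rho_\nu$-neighborhood $\cO_\nu$ of $\cG_\nu$ and real for real $\mu$. The sum of its errors will be at most $\epsilon_\nu$ at width $r_\nu$, and
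\begin{equation}
\|U_{\nu+1}-U_\nu\|_{r_{\nu+1}}\leq\epsilon_\nu^{3/4}, \qquad \|U_{\nu+1}-U_\nu\|_\ast\leq\epsilon_\nu^{1/2} \quad\text{in }\cO_{\nu+1}.
\label{incr}
\end{equation}
The second inequality follows from the first by \eqref{norms}. For small $\delta$, the errors of $U_0$ are as required.

Given $U_\nu$, let $\cG_{\nu+1}$ consist of those $\mu\in\cG_\nu$ for which
\[
\varpi_\nu\in\cD_{L_\nu}, \qquad \|T_{L_\nu}(\varpi_\nu,\cM_\nu,0)^{-1}\|\leq4\exp(H_\nu^{22}),
\]
and, in the Floquet case, $|P_2(i\ip{k}{\varpi_\nu};\cM_\nu)|\geq\exp(-H_\nu^{24})$ for $0<|k|\leq L_\nu$. By \eqref{incr} for the previous steps, $\|U_\nu-U_0\|_{r_\nu}\leq\delta_0$, and Theorem~\ref{thres}~i) applies at each point of $\cG_{\nu+1}$. By Cauchy's estimate, $U_\nu$ varies by at most $C\rho_{\nu+1}/\rho_\nu\leq\exp(-H_\nu^{47})$, at width $r_\nu$, in the $\rho_{\nu+1}$-neighborhood of such a point. Use the Neumann series in the submultiplicative norm
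\begin{equation}
\max_k\sum_{k'}|T(k,k')|e^{\varrho|k-k'|},
\label{wnorm}
\end{equation}
with $\varrho=r_\nu-(\log L_\nu)^{-3}$. It shows that hypothesis a) of Lemma~\ref{lmstep} holds throughout $\cO_{\nu+1}$, and b) holds there by the same variation bound. The lemma gives $U_{\nu+1}$.

On $\cG=\bigcap\cG_\nu$, the $U_\nu$ converge to a real symmetric solution of $E_1=0$, $E_2=0$, and the limit frequency satisfies the inequalities in iv).

\subsection*{The smooth extension}
Let $\chi_\nu$ be the convolution of the indicator of the real $\rho_{\nu+1}/4$-neighborhood of $\cG_{\nu+1}$ with a fixed mollifier of Gevrey class~$2$, scaled to radius $\rho_{\nu+1}/4$. Then $0\leq\chi_\nu\leq1$ and $\chi_\nu=1$ on $\cG_{\nu+1}$. Define on $\Gamma'$
\[
U_\ast=U_0+\sum_{\nu\geq0}\chi_\nu(U_{\nu+1}-U_\nu).
\]
This function is symmetric and equals $\lim U_\nu$ on $\cG$. By Cauchy's estimates and the Leibniz rule, the $\mu$-derivatives of order $j\geq1$ of the $\nu$th term are at most $(Cj^2/\rho_{\nu+1})^j\epsilon_\nu^{1/2}$ in the norm $\|{\cdot}\|_\ast$. Moreover,
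\[
\rho_{\nu+1}^{-j}\epsilon_\nu^{1/4}\leq\exp\bigl(2jL_\nu^{1/50}-\tfrac14L_\nu^{2/3}\bigr)\leq\exp\bigl(Cj^{100/97}\bigr).
\]
Since $100/97<26/25$, for large $L_0$ we get
\[
\|D_\mu^q(U_\ast-U_0)\|_\ast\leq\epsilon_0^{1/5}\exp\bigl(|q|^{26/25}\bigr) \quad\text{for all }q.
\]
So $(a,b,\omega',\Theta,W,M')=U_\ast$ has properties i), ii), iv), and v). Also, \eqref{class} holds for $\omega_\ast$ and $\cM_\ast$, and Lemma~\ref{lmDioph} is applicable.

\subsection*{The measure estimate}
Let $\cG'$ be the set of $\mu\in\Gamma$ such that, for all $\nu$,
\begin{gather*}
|\ip{k}{\varpi_\ast}|\geq3\gamma\exp(-|k|^\tau) \quad (k\neq0), \\
\|T_{L_\nu}(\varpi_\ast,\cM_\ast,0)^{-1}\|\leq2\exp(H_\nu^{22}),
\end{gather*}
and, in the Floquet case, $|P_2(i\ip{k}{\varpi_\ast};\cM_\ast)|\geq2\exp(-H_\nu^{24})$ for $0<|k|\leq L_\nu$. On $\cG_\nu$ we have $\|U_\ast-U_\nu\|_\ast\leq2\epsilon_\nu^{1/2}$, which is negligible compared with all these thresholds at scale $L_\nu$. Hence $\cG'\cap\cG_\nu\subset\cG_{\nu+1}$, and $\cG'\subset\cG$.

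For $k=(0,j)$ the first condition follows from \eqref{arith}. For the other $k$ we use \eqref{sub0}. For the remaining conditions we use Theorem~\ref{thres}~ii) and \eqref{sub1}. The result is
\begin{equation}
\meas(\Gamma\setminus\cG)\leq C\gamma^{1/Q}+\sum_{\nu\geq0}\bigl(\exp(-H_\nu^8)+CL_\nu^d\exp(-H_\nu^{24}/Q)\bigr),
\label{total}
\end{equation}
where $C$ and $Q$ do not depend on $\gamma$ and $L_0$. Taking $\gamma$ small and then $L_0$ large, we obtain iii). \qed

\section{A Proof of Theorem~\ref{thres}}\label{proofres}

Call $T_L$ \emph{good} if $T_L^{-1}$ has decay rate $r+1/(3\log L)$, and \emph{bad} otherwise. We argue by induction on $L$, using three smaller scales
\[
\ell_1=\lfloor H^{1/(5d)}\rfloor, \qquad \ell_2=\lfloor L^{1/7}\rfloor, \qquad \ell_3=\lfloor L^{1/2}\rfloor.
\]
We first choose a large $L_\ast$, then $L^\ast$ such that $\ell_1\geq L_\ast$ for $L\geq L^\ast$, and then a small $\delta^\ast$. The constants $C$ do not depend on these choices. All scales are at least $L_\ast$. All pairs $(\varpi,\cM)$ are admissible, so that $\|\cM\|_\ast\leq C_0$.

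The Neumann series in the norm \eqref{wnorm} and in the Euclidean norm gives two simple facts. First, for $C_1=dC_0+1$,
\begin{equation}
|t|\geq C_1L \quad\Longrightarrow\quad T_L \text{ is good and } \|T_L^{-1}\|\leq1.
\label{larget}
\end{equation}
Second, suppose that $L<L^\ast$, that $\|\cM-M(\mu)\|_\ast\leq\delta^\ast$, and that
\begin{equation}
\bigl|P_1\bigl(i\ip{k}{\varpi}+it;M(\mu)\bigr)\bigr|\geq\exp(-H^9) \quad\text{for all } k\in\cB_L.
\label{base}
\end{equation}
Then $T_L$ is good. Indeed, the block diagonal matrix $T_L(\varpi,M(\mu),t)$ has an inverse of norm at most $C\exp(H^9)$, and $\delta^\ast$ is chosen after $L^\ast$.

\subsection*{Comparing two scales}
Let $\ell<L$. For $k\in\cB_L$, let $k^\ast$ be the coordinatewise nearest point of $\cB_{L-\ell}$. The window $k^\ast+\cB_\ell$ lies in $\cB_L$ and contains all the points of $\cB_L$ within distance $\ell$ of $k$. The restriction of $T_L(t)$ to the window is $T_\ell(t+\ip{k^\ast}{\varpi})$. We call $k$ \emph{$\ell$-singular} if this matrix is bad.

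\begin{lem}\label{lmcouple}
Let $\Sigma$ be the set of $\ell$-singular sites.

\textup{i)} If $u$ vanishes on $\Sigma$, then $\|u\|\leq L^d\exp(2\ell^{1/100})\|T_Lu\|$.

\textup{ii)} Suppose that $\ell\leq H$, $\#\Sigma\leq H$, and $\|T_L^{-1}\|\leq4\exp(H^{22})$. Let
\begin{equation}
r\leq\varrho\leq r+\frac1{3\log\ell}, \qquad \sum_{|k|\leq2L}|\hM(k)|e^{\varrho|k|}\leq C_0.
\label{rate}
\end{equation}
Then $T_L^{-1}$ has decay rate $\varrho'=\varrho-\ell^{-1/2}$.
\end{lem}

\begin{proof}
Let $\varrho$ satisfy \eqref{rate}, and let $k\notin\Sigma$. Solving for $u$ in the window of $k$, and noting that $H(\ell)^{24}=\ell^{1/100}$, we find
\[
|u(k)|\leq Ce^{\ell^{1/100}}\Bigl(\ell^d\max_{|k'-k|\leq2\ell}|T_Lu(k')|+\sum_{|k'-k|>\ell}e^{-\varrho|k-k'|}|u(k')|\Bigr).
\]
Since $e^{\ell^{1/100}}\sum_{|j|>\ell}e^{-|j|/\sqrt\ell}\to0$ as $\ell\to\infty$, it follows that
\begin{equation}
|u(k)|\leq e^{2\ell^{1/100}}\max_{|k'-k|\leq2\ell}|T_Lu(k')|+\tfrac14\max_{k'}e^{-\varrho'|k-k'|}|u(k')|.
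\label{local}
\end{equation}
Part i) follows by taking $\varrho=r$ and a site where $|u|$ is maximal.

For ii), let $T_Lu$ be a standard basis vector at a site $k_0$. Put $\Sigma'=\Sigma\cup\{k_0\}$ and $D=H^{45/2}$. For $k\in\mR^d$, define
\[
\varp(k)=\varrho'\meas\bigl\{\alpha\in[0,|k-k_0|]: \bigl|\alpha-|k'-k_0|\bigr|>3D \text{ for all } k'\in\Sigma'\bigr\}.
\]
This function is $\varrho'$-Lipschitz, vanishes at $k_0$, and is constant on the cube of radius $3D$ about each point of $\Sigma'$. Besides,
\begin{equation}
\varp(k)\geq\varrho'|k-k_0|-6\varrho'D(H+1).
\label{weight}
\end{equation}
Let $\mathfrak m=\max e^{\varp}|u|$. The function $\psi=\varp+\varrho'\min\{\dist(\cdot,\Sigma'),D\}$ is also $\varrho'$-Lipschitz, because near each point one of the two summands is constant. By \eqref{local}, the maximum of $e^\psi|u|$ is attained within distance $2\ell$ of $\Sigma'$. Consequently,
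\begin{equation}
e^{\varp(k)}|u(k)|\leq e^{\varrho'(2\ell-D)}\mathfrak m \quad\text{if } \dist(k,\Sigma')\geq D.
\label{far}
\end{equation}
Now consider the commutator
\[
\bigl(T_L(e^\varp u)-e^\varp T_Lu\bigr)(k)=\sum_{k'}\hM(k-k')\bigl(e^{\varp(k)-\varp(k')}-1\bigr)e^{\varp(k')}u(k').
\]
For the terms with $\dist(k',\Sigma')\geq D$ we use \eqref{far}. Any other term vanishes unless $|k-k'|>2D$, and then $|\varp(k)-\varp(k')|\leq\varrho'(|k-k'|-2D)$. So the sum is at most $C_0e^{\varrho'(2\ell-D)}\mathfrak m$. In the maximum norm, $T_L^{-1}$ is bounded by $\exp(2H^{22})$. Hence
\[
\mathfrak m\leq\exp(2H^{22})\bigl(1+C_0e^{\varrho'(2\ell-D)}\mathfrak m\bigr),
\]
and $\mathfrak m\leq2\exp(2H^{22})$ by the choice of $D$. Together with \eqref{weight}, this proves ii).
\end{proof}

\subsection*{Large deviations in the spectral shift}
\begin{lem}\label{lmt}
Let $L\geq L_\ast$ and $\varpi\in\cD_L$. Then the set of $t\in\mR$ for which $T_L(t)$ is bad has measure at most $\exp(-H^8)$. If $L\geq L^\ast$, then moreover:

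\textup{A)} For each $t$, at most $H/(2p)$ sites are $\ell_1$-singular, and $\|T_L(t)u\|\geq e^{-\sqrt H}\|u\|$ on a subspace of codimension at most $H$.

\textup{B)} If $\|T_L(t)^{-1}\|\leq4\exp(H^{22})$, then $T_L(t)$ is good.

\textup{C)} Each interval of length $e^{-2H}$ contains a point $t$ with $\|T_L(t)^{-1}\|\leq\exp(H^{7/2})$.
\end{lem}

\begin{proof}
As $P_1$ is monic, \eqref{base} fails on a set of $t$ of measure at most $CL^d\exp(-H^9/(2p))$. This settles the scales $L<L^\ast$. Now let $L\geq L^\ast$, and assume the lemma for the smaller scales.

By Cramer's rule, goodness of $T_{\ell_1}(t)$ is expressed by at most $C\ell_1^{2d}$ polynomial inequalities in $t$ of degree at most $C\ell_1^d$. So the bad set consists of at most $C\ell_1^{3d}$ intervals, each of length at most $\exp(-\ell_1^{1/300})$. This length is less than $\gamma\exp(-(2L)^\tau)$, because $\tau<1/(2400\cdot5d\cdot300)$. Since $\varpi\in\cD_L$, each interval contains at most one of the points $t+\ip{k}{\varpi}$, $k\in\cB_L$. The map $k\mapsto k^\ast$ is at most $(\ell_1+1)^d$-to-one. Hence there are at most $C\ell_1^{4d}\leq CH^{4/5}$ singular sites, and A) follows from Lemma~\ref{lmcouple}~i).

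Statement B) follows from A) and Lemma~\ref{lmcouple}~ii), with $\ell=\ell_1$ and $\varrho=r+1/(2\log(2L+2))$.

The set of $t$ for which some site is $\ell_2$-singular has measure at most $(2L+1)^d\exp(-H^{8/7}/2)<e^{-2H}$. For all other $t$, Lemma~\ref{lmcouple}~i) gives $\|T_L^{-1}\|\leq L^d\exp(2H^{24/7})\leq\exp(H^{7/2})$. This proves C).

Finally, cover $[-C_1L,C_1L]$ by $CLe^H$ intervals of radius $\rho=e^{-H}$. On each of them apply Lemma~\ref{lmCartan} in the variable $t$, with $\vare=e^{-\sqrt H}$, $S=H$, $A=H^{7/2}$, $B=H^{22}$. By B) and \eqref{larget}, the bad set has measure at most $CL\exp(-H^{17})\leq\exp(-H^8)$.
\end{proof}

Part~i) of Theorem~\ref{thres} follows from A) and Lemma~\ref{lmcouple}~ii) with $\ell=\ell_1$, since $3\log\ell_1\leq\log L$ and $\ell_1^{-1/2}\leq(\log L)^{-3}$.

\subsection*{Large deviations in the parameter}
Let $\omega$ and $\cM$ satisfy \eqref{class}, where $\delta^\ast$ is so small that Lemma~\ref{lmDioph} applies to $\omega$. Write $T_L(\mu,t)=T_L(\varpi(\mu),\cM(\cdot,\mu),t)$ and
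\[
\Gamma_L=\{\mu\in\mR^s: \dist(\mu,\Gamma)\leq1/L,\ \varpi(\mu)\in\cD_L\}\subset\Gamma'.
\]
Part~ii) of Theorem~\ref{thres} is the case $\kappa=0$, $c=0$ of the next lemma. The other shifts are needed to close the induction.

\begin{lem}\label{lmmu}
Let $\kappa\in\mZ^n$, $c\in\mA$, and $t(\mu)=\ip{\kappa}{\omega(\mu)}+c$. For $L\geq L_\ast$, the set of $\mu\in\Gamma_L$ for which $T_L(\mu,t(\mu))$ is bad has measure at most $\exp(-H^8)$. For $L\geq L^\ast$, the same bound holds for the set of $\mu\in\Gamma_L$ with
\begin{equation}
\|T_L(\mu,t(\mu))^{-1}\|>2\exp(H^{22}).
\label{big}
\end{equation}
\end{lem}

\begin{proof}
The class of functions $t(\mu)$ under consideration is stable under adding $\ip{k}{\varpi(\mu)}$, $k\in\mZ^d$. By \eqref{sub1} with $l=1$ and $\tM=M$, condition \eqref{base} therefore fails on a set of $\mu$ of measure at most $CL^d\exp(-H^9/Q)$. This settles the scales $L<L^\ast$.

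Let $L\geq L^\ast$, and assume the lemma for the smaller scales and all $\kappa$, $c$. By Lemma~\ref{lmt}~B), it suffices to estimate the set \eqref{big}. If $|\kappa|>\exp(H^9)$, then \eqref{larget} and \eqref{sub0} bound its measure by $C(Le^{-H^9})^{1/Q}$, which is enough. So let $|\kappa|\leq\exp(H^9)$.

\emph{Step 1: a cube adapted to $t$.} Fix $\mu_0\in\Gamma_L$ and put
\[
\cN(\rho)=\sum_{1\leq|q|\leq Q}|D^qt(\mu_0)|\,\rho^{|q|}/q!.
\]
Let $\rho=\rho(\mu_0)$ be the largest number in $(0,e^{-H}]$ with $\cN(\rho)\leq e^{-H}$. Let $\Gamma(\mu_0)$ be the real cube of radius $\rho$ about $\mu_0$. By \eqref{type},
\begin{equation}
|\kappa|\rho^{Q+1}\leq C\rho\,\cN(\rho).
\label{doubling}
\end{equation}
For $|k|\leq2L$, the function $\ip{k}{\varpi}$ varies by at most $CLe^{-H}$ on this cube. This is less than $\gamma(1/\ell_3-1/L)\exp(-(2L)^\tau)$, so $\Gamma(\mu_0)\subset\Gamma_{\ell_3}$.

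\emph{Step 2: a holomorphic approximation.} Let $\sT(\mu)$ be the Taylor polynomial of $T_L(\mu,t(\mu))$ at $\mu_0$ of degree $J=\lceil H^{23}\rceil$. Put $\alpha_j=\exp(j^{26/25})(12s\rho)^j$. By \eqref{class} and the analyticity of $F$ and $M$, the Taylor terms of degree $j$ of $\omega$ and $\cM$ are at most $C\alpha_j$ in the polydisc of radius $12\rho$. The remainders are at most $C\alpha_{J+1}$ on $\Gamma(\mu_0)$. For $j\leq J$,
\[
\alpha_{j+1}/\alpha_j\leq12s\exp\bigl(2(J+1)^{1/25}-H\bigr)\leq1/e.
\]
With \eqref{doubling}, this gives
\begin{equation}
\|\sT(\mu)-\sT(\mu_0)\|\leq C\bigl(L\rho+\cN(\rho)+|\kappa|\rho^{Q+1}\bigr)\leq\tfrac12e^{-\sqrt H}
\label{osc}
\end{equation}
in the polydisc. On $\Gamma(\mu_0)$ it gives
\begin{equation}
\|\sT(\mu)-T_L(\mu,t(\mu))\|\leq C(L+|\kappa|)e^{-J}\leq\exp(-H^{23}/2).
\label{approx}
\end{equation}

\emph{Step 3: one point with a moderate resolvent.} We claim that some $\mu_1\in\Gamma(\mu_0)$ satisfies
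\begin{equation}
\|T_L(\mu_1,t(\mu_1))^{-1}\|\leq\exp(3H^{12}).
\label{point}
\end{equation}

Suppose first that $\rho\geq\exp(-H^{15/4})$. By the induction hypothesis, the set of $\mu\in\Gamma(\mu_0)$ for which some site is $\ell_3$-singular has measure at most $(2L+1)^d\exp(-H^4/2)<\rho^s$. At any other point of the cube, \eqref{point} follows from Lemma~\ref{lmcouple}~i), as $\ell_3^{1/100}\leq H^{12}$.

Suppose now that $\rho<\exp(-H^{15/4})$. Then $\cN(\rho)=e^{-H}$. All norms on the polynomials of degree at most $Q$ are equivalent. Hence the Taylor polynomial of $t-t(\mu_0)$ of degree $Q$ has modulus at least $\cN(\rho)/C$ somewhere in $\Gamma(\mu_0)$. By \eqref{doubling}, the remainder is at most $C\rho\,\cN(\rho)$. So $t(\Gamma(\mu_0))$ is an interval of length at least $e^{-2H}$. Lemma~\ref{lmt}~C), applied to the pair frozen at $\mu_0$, gives $\mu_1\in\Gamma(\mu_0)$ with $\|T_L(\mu_0,t(\mu_1))^{-1}\|\leq\exp(H^{7/2})$. Since
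\[
\|T_L(\mu_1,t(\mu_1))-T_L(\mu_0,t(\mu_1))\|\leq CL\rho\leq CL\exp(-H^{15/4}),
\]
we obtain \eqref{point} again.

\emph{Step 4: the conclusion.} By Lemma~\ref{lmt}~A) and \eqref{osc}--\eqref{point}, Lemma~\ref{lmCartan} applies to $\sT$ with $\vare=e^{-\sqrt H}$, $S=H$, $A=4H^{12}$, $B=H^{22}$. In view of \eqref{approx}, inequality \eqref{big} holds on a part of $\Gamma(\mu_0)$ of measure at most $C\rho^s\exp(-H^9/C)$. By Vitali's lemma, $\Gamma_L$ is covered by a countable family of cubes $\Gamma(\mu_0)$ whose concentric cubes of radius $\rho(\mu_0)/5$ are disjoint. For this family $\sum\rho(\mu_0)^s\leq C$. The total measure is thus at most $C\exp(-H^9/C)\leq\exp(-H^8)$.
\end{proof}

\section{A Proof of Theorem~\ref{thsharp}}\label{proofsharp}

The unperturbed system is now \eqref{model}. In suitable coordinates $z=(z_+,z_-)$,
\[
R=\begin{pmatrix}I&0\\0&-I\end{pmatrix}, \qquad M=\begin{pmatrix}0&M_2\\M_1&0\end{pmatrix}, \qquad P_1(\lambda;M)=\det(\lambda^2I-M_2M_1).
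\]
In each case below we fix a small closed polydisc with a real center in $\fK$, a cube $\Gamma$ in its interior, and a bounded neighborhood $\cC$ lying over the polydisc. They do not depend on the size of the perturbation. We always take $g=0$.

\subsection*{Failure of (R)}
There is a vector $(e,e')$ with $e\neq0$ that is orthogonal to $(F(\mu),\Omega)$ for all $\mu$. Approximate its direction by an integer vector $(\kappa,j)$. Put $\varp=\ip{\kappa}{x}+\ip{j}{X}$, $h=0$, and
\[
f=\|\kappa\|^{-2}\bigl(\delta'\cos\varp-\ip{\kappa}{F}-\ip{j}{\Omega}\bigr)\kappa.
\]
This perturbation is reversible. It is as small as we wish if the approximation is good and then $\delta'>0$ is small. We have $\dot\varp=\delta'\cos\varp$. On a torus, $\varp$ would take all values modulo $2\pi$, and every orbit would be recurrent. This is impossible.

\subsection*{Failure of (M$_1$)}
From now on $f=0$. Let $i\beta(\mu)$, where $\beta=\ip{\kappa}{F}+c$, be an eigenvalue of $M(\mu)$ for all $\mu$. We use the following consequence of analyticity. If a constant vector lies outside the range of an analytic matrix at a point where the rank is maximal, then it lies outside the range for almost every $\mu$.

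If $\det M_1\equiv0$, choose such a real vector $v$ for $M_1$, and put $h=(0,\delta'v)$. Then $\dot z_-=M_1z_++\delta'v$, and for almost every $\mu$ there are no bounded solutions.

Let $\det M_1\not\equiv0$. We find $\tM$ arbitrarily close to $M$, anti-commuting with $R$, and having an eigenvalue $i\tbeta$, where $\tbeta=\ip{k}{(F,\Omega)}$ with $k\in\mZ^d$ has no zeros in $\Gamma$. If $\beta\not\equiv0$, take a polydisc where $\beta\neq0$. Choose $k=(\kappa,j)$ with $\ip{j}{\Omega}$ close to $c$, and put $\tM=(\tbeta/\beta)M$. If $\beta\equiv0$, take a polydisc where $M_1$ is invertible. Choose $k=(0,j)\neq0$ with $\ip{j}{\Omega}$ small, and replace $M_2$ by $M_2-\tbeta^2M_1^{-1}$.

The vectors $v$ with $Rv=-\overline v$ span $\mC^{2p}$. So one of them lies outside the range of $i\tbeta I-\tM$ for almost every $\mu\in\Gamma$. Put $\varp=\ip{k}{(x,X)}$ and
\[
h=(\tM-M)z+\delta'\operatorname{Re}(ve^{i\varp}).
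\]
This perturbation is reversible. For almost every $\mu$ there is a row $w$ with $w\tM=i\tbeta w$ and $wv\neq0$. Then
\[
\frac{d}{dt}\bigl(e^{-i\varp}wz\bigr)=\frac{\delta'}2\bigl(wv+w\overline ve^{-2i\varp}\bigr), \qquad \dot\varp=\tbeta\neq0,
\]
so every solution is unbounded. This proves i).

\subsection*{Failure of (M$_2$)}
We need a non-reducible model. Examples of this kind are well known, cf.\ \cite{E92}. We include a Baire argument in the manner of Anosov and Katok \cite{AK70}, because a symmetry has to be respected. Fix $\varrho>0$. Let $\fg$ be the real Banach space of functions $\fa:\mT^N\to\mathfrak{su}(1,1)$ with $\|\fa\|_\varrho<\infty$ whose Fourier coefficients have purely imaginary entries.

\begin{lem}\label{lmmodel}
For each $c\in\mR$, there is $\fa\in\fg$ arbitrarily close to $\diag(ic,-ic)$ such that the solution of $\dot\Phi=\fa(\Omega t)\Phi$, $\Phi(0)=I$, satisfies
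\[
\liminf_{t\to+\infty}\|\Phi(t)\|<\infty, \qquad \limsup_{t\to+\infty}\|\Phi(t)\|=\infty.
\]
\end{lem}

\begin{proof}
Consider the group generated by the matrices $\diag(e^{i\ip{j}{X}},e^{-i\ip{j}{X}})$, $j\in\mZ^N$, and $\left(\begin{smallmatrix}\cosh\alpha&\sinh\alpha\\ \sinh\alpha&\cosh\alpha\end{smallmatrix}\right)$, $\alpha\in\mR$. It acts on $\fg$ by the homeomorphisms $\fa\mapsto(\partial_\Omega Z+Z\fa)Z^{-1}$, which preserve boundedness of $\Phi$. Let $\cK_0$ be the union of the orbits of all the matrices $\diag(ic,-ic)$, and let $\cK$ be its closure.

For $\fa\in\cK_0$, the function $\Phi$ is quasi-periodic. Hence, for each $l\in\mN$, the open condition ``$\|\Phi(t)\|<2$ for some $t>l$'' is dense in $\cK$.

The set $\cK_0$ contains the matrices $ic\left(\begin{smallmatrix}\cosh2\alpha&-\sinh2\alpha\\ \sinh2\alpha&-\cosh2\alpha\end{smallmatrix}\right)$. So $\cK$ contains the nilpotent matrices $i\vare\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$, for which $\Phi$ is unbounded on $t>0$ if $\vare\neq0$. Thus the elements of $\cK$ with unbounded $\Phi$ accumulate at $0$. By the group action, they accumulate at $\diag(ic,-ic)$ for $c=\ip{j}{\Omega}$. These $c$ are dense in $\mR$ because $N\geq2$. So such elements accumulate at all the matrices $\diag(ic,-ic)$, and then at all points of $\cK_0$. The open condition ``$\|\Phi(t)\|>l$ for some $t>0$'' is therefore dense in $\cK$ as well. Baire's theorem completes the proof.
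\end{proof}

Let (M$_1$) hold and (M$_2$) fail. Then $\det M\not\equiv0$. Center the polydisc at a generic point. We may then assume that on it $M$ is invertible, the eigenvalues of $M$ are holomorphic and pairwise either identical or nowhere equal, and $M_2M_1$ is analytically conjugate to a real Jordan form of a fixed type.

After an arbitrarily small reversible change of $M$, the spectrum is simple on the polydisc, and two eigenvalues satisfy
\begin{equation}
\lambda_1-\lambda_2\equiv i\ip{\kappa}{F}+ic
\label{res}
\end{equation}
for some $\kappa\in\mZ^n$ and $c\in\mR$. Indeed, if the spectrum is already simple, this is the failure of (M$_2$). Otherwise, let $\lambda$ be a multiple eigenvalue. Every real change of $M_2M_1$ comes from a change of $M_2$. By altering the diagonal blocks of the Jordan form, we shift the eigenvalues of $M$ by small constants, so that they become distinct and two copies of $\lambda$ become $\lambda\pm i\vare$. For real $\lambda$, this means replacing a block $\left(\begin{smallmatrix}\lambda^2&\ast\\0&\lambda^2\end{smallmatrix}\right)$, $\ast\in\{0,1\}$, by a nearby real block with eigenvalues $(\lambda\pm i\vare)^2$.

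We may also assume that $\lambda_1$ and $\lambda_2$ are not real on $\Gamma$. If, say, $\lambda_2$ is real, replace it by $\overline{\lambda_1}$ and double $\kappa$ and $c$.

Let $\iota$ denote complex conjugation in $\mC^{2p}$. For real $\mu$, the group $\{I,\iota,R,\iota R\}$ permutes the eigenlines of $M$, sending the eigenvalue $\lambda$ to $\lambda$, $\overline\lambda$, $-\lambda$, $-\overline\lambda$. The eigenvalues $\lambda_1$, $\lambda_2$ are non-real and have equal real parts. Hence each element of the group either preserves the pair $\{\lambda_1,\lambda_2\}$ or maps it to a disjoint pair. The stabilizer of the pair is generated by $\iota$ (if $\lambda_2=\overline{\lambda_1}$) and $\iota R$ (if $\operatorname{Re}\lambda_1=0$). Choose eigenvectors $v_1$, $v_2$, holomorphic on the polydisc, with $v_2=\iota v_1$ in the first case and $\iota Rv_1=v_1$, $\iota Rv_2=v_2$ in the second. It is enough to do so at the center and to apply Kato's parallel transport \cite[Ch.~II, \S~4]{K76} along rays, which commutes with the group for real $\mu$.

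Take $\fa$ from Lemma~\ref{lmmodel} close to $\diag(ic/2,-ic/2)$, with $\varrho$ large enough for $\cC$. Let $B_0(x,X)$ vanish on the other eigenlines and have the matrix $\fa(X)-\diag(ic/2,-ic/2)$ in the basis $(e^{i\ip{\kappa}{x}}v_1,v_2)$. Let the group act on matrix functions by $B\mapsto\iota B\iota$ and $B\mapsto-RB(-x,-X)R$. In the basis $(v_1,v_2)$, the matrix of $B_0$ lies in $\mathfrak{su}(1,1)$ and has purely imaginary Fourier coefficients. So $B_0$ is fixed by the stabilizer. The sum $B$ of its distinct images is real and reversible, and it agrees with $B_0$ on the span of $v_1$, $v_2$. It extends holomorphically to $\cC$, where it can be made arbitrarily small.

Add $Bz$ to the equation for $\dot z$. The normal variational equation along any torus is then $\dot y=0$, $\dot z=(M+B)z$. By \eqref{res}, along an orbit with $X(0)=0$ it has the complex matrix solution
\[
e^{(\lambda_2+ic/2)t}\bigl(e^{i\ip{\kappa}{x(t)}}v_1,\ v_2\bigr)\Phi(t).
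\]
If the torus were reducible, the norm of this solution would be comparable to $t^le^{\alpha t}$ as $t\to+\infty$, for some $l\geq0$ and $\alpha\in\mR$. Then $\|\Phi(t)\|$ would either be bounded or tend to infinity, contrary to Lemma~\ref{lmmodel}. This proves ii). \qed

\end{document}
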